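\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}
\theoremstyle{remark}
\newtheorem{Case}{Case}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\oo}{\bar\omega}
\newcommand{\oc}{\bar c}
\newcommand{\ou}{\bar u}
\newcommand{\ox}{\bar x}
\newcommand{\oy}{\bar y}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title[The Wu relations and the vanishing of $\omega^{2n-1}$]{A short proof of the Wu relations\\ and of the vanishing of $\omega^{2n-1}$}
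\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist and Wittenberg constructed relations in the equivariant cohomology of stably complex manifolds with a free conjugation. They deduced from them that the class $\omega^{2n-1}$ vanishes in dimension $n$ unless $n+1$ is a power of $2$. We prove this vanishing theorem directly, by pushing Wu's formula forward to a real projective space. We also give a short proof of the relations. Both arguments work with integral coefficients and need no compactness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This note gives short proofs of the main results of Benoist and Wittenberg \cite{BW} on the equivariant cohomology of real algebraic varieties without real points. We state these results in \S\ref{introstatements}, in the topological generality in which they were established, and we compare the two approaches in \S\ref{introproofs}. The application to sums of squares is recalled in~\S\ref{introsquares}.

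\subsection{Tautological classes and their relations}
\label{introstatements}

Set $G=\Gal(\C/\R)$, and write $\Z(j)$ for $\Z$ twisted $j$ times by the sign character of $G$. A \emph{stably complex $G$-manifold of dimension~$n$} is a smooth manifold $M$ of real dimension $2n$, with a smooth action of $G$, and with a complex structure on $TM\oplus(M\times\C^m)$, for some $m$, for which complex conjugation acts antilinearly. The main example is $X(\C)$, for a smooth variety $X$ of dimension $n$ over $\R$.

The Borel equivariant cohomology of $M$ contains the class $\omega\in H^1_G(M,\Z(1))$ induced by the nonzero element of $H^1(G,\Z(1))$. It also contains Kahn's Chern classes $c_i\in H^{2i}_G(M,\Z(i))$ of the bundle $TM\oplus(M\times\C^m)$.

\subsubsection{The vanishing theorem}

Our first objective is the following theorem, which is \cite[Theorems 1.4 and 4.11]{BW}.

\begin{thm}[Theorem \ref{vanishing}]
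\label{introvanishing}
Let $M$ be a stably complex $G$-manifold of dimension $n$ on which $G$ acts freely. If $n+1$ is not a power of $2$, then $\omega^{2n-1}=0$ in $H^{2n-1}_G(M,\Z(2n-1))$.
\end{thm}

For $n=2$, this is the identity $\omega^3=0$ of \cite[Theorem 1.1]{BW}, which settled a question of Krasnov. Anisotropic quadrics show that the condition on $n$ is needed \cite[Proposition~5.1]{BW}.

\subsubsection{The Wu relations}

When $G$ acts freely on $M$, the mod $2$ Steenrod algebra $\cA$ acts on the right on $H^*_G(M,\Z/2)$ (see \S\ref{parright}). Let $R^l_k\subset\cA$ consist of the operations of degree $l$ that send the fundamental class of $K(\Z/2,k)$ to the reduction of a torsion integral class. We indicate reduction mod $2$ by a bar, and we let $\beta_j$ be the Bockstein of the sequence $0\to\Z(j)\xrightarrow{2}\Z(j)\to\Z/2\to0$.

\begin{thm}[see \S\ref{parrelations}]
\label{relations}
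Let $M$ be a stably complex $G$-manifold of dimension $n$ on which $G$ acts freely. Fix $k,l\geq0$ and $j\in\Z$.
\begin{enumerate}[(i)]
\item If $x\in H^{2n-k-l}_G(M,\Z/2)$ and $k<l$, then $(x)\Sq^l=0$.
\item If $x\in H^{2n-k-l}_G(M,\Z(n))$ and $a\in R^l_k$, then $(\ox)a=0$.
\item If $x\in H^{2n-2^{l+1}k}_G(M,\Z(n))$, then $\beta_j\big((\ox)\Sq^{2^lk}\cdots\Sq^{2k}\Sq^k\big)=0$.
\end{enumerate}
\end{thm}

Taking for $x$ a monomial in $\omega$ and the $c_i$, and applying the Bocksteins to (i) and (ii) as well, gives all the relations of \cite[Theorems 1.2 and 1.3]{BW}.

\subsection{The proofs}
\label{introproofs}

\subsubsection{The original argument}

In \cite{BW}, the relations are proved for compact manifolds by the duality method of Brown and Peterson \cite{BP}. They are extended to open manifolds by doubling the terms of an exhaustion and passing to an inverse limit, a delicate step with integral coefficients. Theorem~\ref{introvanishing} is then extracted from the relations by induction on $n$. This requires a formula for the Wu classes in terms of Todd polynomials, and the realization of Chern polynomials by $G$-manifolds of smaller dimension, which rests on resolution of singularities and equivariant transversality. The induction splits into four families of congruence classes, and $n=5$ is handled by a separate computation. We know of no other proof for general $n$.

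\subsubsection{The present argument}

We stay on the single manifold $N=M/G$, and we do not use the relations to prove Theorem~\ref{introvanishing}. By duality, it suffices to show that $\int_N\oo^{2n-2}\oy=0$ for every compactly supported class $y\in H^2_c(N,\Z(n-1))$ that pairs to zero with all integral classes. This says that the push-forward of $\oy$ to $\P^{2n}(\R)$ vanishes. Now Wu's formula pushes forward to an identity \eqref{key} in the ring $(\Z/2)[t]/(t^{2n+1})$. For even $n$, one concludes by looking at a leading coefficient. For odd $n$, one notes in addition that the Chern classes enter the identity only through the function $t^2/(1+t)$, which is invariant under $t\mapsto t/(1+t)$. This symmetry eliminates all of them at once. What remains of a counterexample is the congruence $(1+t)^{2n+2}\equiv1 \pmod{t^{2n-1}}$, which forces $n+1$ to be a power of $2$.

\subsubsection{Sources}

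Testing a class against torsion classes of complementary degree is a method of Massey \cite{Massey} and of Brown and Peterson \cite{BP}, and its use in the present setting is due to \cite{BW}. For compact $M$, our proof of Theorem~\ref{relations} is essentially theirs. The simplification there comes from working with compact supports. The idea of treating open manifolds through the freeness of countable subgroups of $\prod\Z$ is that of Teichner and Vogt \cite{TV}, in their note on $\mathrm{spin}^c$ structures on $4$-manifolds; a related fact is used in \cite[Proposition 3.7]{BW}. Identity \eqref{key} is an instance of the relative Wu formula of Atiyah and Hirzebruch \cite{AH} (see \cite{CSZ} for arithmetic analogues). Our main contribution is the use made of it in \S\S\ref{parmonomials}--\ref{parvanishing}.

\subsection{Application to sums of squares}
\label{introsquares}

For completeness, we explain how the following theorem \cite[Theorem~1.8]{BW} and its extension to all even dimensions are deduced. Here we follow \cite{BW}, except that no formula for the Wu classes is needed.

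\begin{thm}[Corollary \ref{corlevel}]
\label{introlevel}
Let $X$ be an irreducible smooth proper surface over $\R$. If $X(\R)=\varnothing$ and $H^2(X,\mathcal O_X)=0$, then $-1$ is a sum of two squares in $\R(X)$.
\end{thm}

We do not revisit the other applications given in \cite{BW}.

\subsection{Organization of the text}

Section \ref{secprelim} contains two classical formulas and a criterion for the vanishing of a Bockstein. Theorems \ref{relations} and \ref{introvanishing} are proved in Sections \ref{secrelations} and \ref{secvanishing}, which are independent of each other. Section \ref{seclevel} deals with sums of squares. No result of \cite{BW} is used.

\subsection{Notation and conventions}

Manifolds are smooth, Hausdorff, second-countable and without boundary. From now on, $M$ is a stably complex $G$-manifold of dimension $n$ on which $G$ acts freely, and $N=M/G$. We view the $\Z(j)$ as local systems on $N$, depending only on $j$ mod $2$, and we identify the equivariant cohomology of $M$ with the cohomology of~$N$. We write $H^*_c$ for cohomology with compact supports, and $\int_N$ for the evaluation of the top-degree part of a compactly supported class on the fundamental class. The total Stiefel--Whitney class of $N$ is denoted by $w$, and the total Steenrod square by $\Sq$.

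One has $\beta_0(1)=0$, $\beta_1(1)=\omega$ and $2\omega=0$. Since Bocksteins commute with multiplication by integral classes, it follows that
\begin{equation}
\label{bockstein}
\beta_j(\ox)=(i+j)\,\omega x\qquad\text{for $x$ in $H^*(N,\Z(i))$ or in $H^*_c(N,\Z(i))$.}
\end{equation}

\section{Preliminaries}
\label{secprelim}

\subsection{Characteristic classes}

Let $E$ be a complex vector bundle on $M$ with a compatible antilinear action of $G$. We use the following properties of its Chern classes \cite[Th\'eor\`emes 1, 2 and 5]{Kahn}. They are functorial, satisfy the Whitney formula, and vanish in positive degrees for $E=M\times\C^m$. If $E$ is a line bundle, then $c_1(E)$ is the twisted Euler class of the real plane bundle $E/G$ on $N$. Finally, the splitting principle holds: $E$ becomes a sum of equivariant line bundles on its flag bundle, and pull-back to the flag bundle is injective in equivariant cohomology mod $2$ by the Leray--Hirsch theorem.

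The first half of the next lemma is \cite[Proposition 2.2]{BW}.

\begin{lem}
\label{chern}
\begin{enumerate}[(i)]
\item One has $w=\sum_{i\geq0}(1+\oo)^{n-i}\,\oc_i$.
\item One has $\Sq(\oc_i)=(1+\oo)^i\,\oc_i+\sum_{j=1}^i(1+\oo)^{i-j}p_{i,j}$, where $p_{i,j}\in H^{2i+2j}(N,\Z/2)$ is a polynomial in $\oc_1,\dots,\oc_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be an equivariant line bundle and set $\gamma=\oc_1(L)$. Conjugation reverses the orientation of the fibers, so $w(L/G)=1+\oo+\gamma$. As $\Sq^1$ is the reduction of $\beta_0$, formula \eqref{bockstein} gives $\Sq(\gamma)=\gamma(1+\oo+\gamma)$.

Now let $\gamma_1,\dots,\gamma_{n+m}$ be the mod $2$ Chern roots of $TM\oplus(M\times\C^m)$. The Whitney formula reads $(1+\oo)^mw=\prod_h(1+\oo+\gamma_h)$, whence (i). The class $\Sq(\oc_i)$ is the $i$th elementary symmetric function of the $\gamma_h(1+\oo+\gamma_h)$. Expanding it in powers of $1+\oo$ gives~(ii).
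\end{proof}

In particular $w_1=n\oo$, so we may identify the orientation sheaf of $N$ with $\Z(n)$. Define the Segre classes $s_i\in H^{2i}(N,\Z/2)$ by $\sum_i s_i=(\sum_i\oc_i)^{-1}$. They are polynomials in $\oc_1,\dots,\oc_n$, with $s_0=1$. By homogeneity, Lemma~\ref{chern}~(i) can be rewritten as
\begin{equation}
\label{segre}
w^{-1}=\sum_{i\geq0}(1+\oo)^{-n-i}s_i.
\end{equation}

\subsection{Wu's formula}

Wu's formula \cite{Wu} holds on open manifolds if one uses compact supports. We recall why.

\begin{lem}
\label{wu}
If $V$ is a manifold and $x\in H^*_c(V,\Z/2)$, then $\int_V w(V)^{-1}\Sq(x)=\int_V x$.
\end{lem}

\begin{proof}
Embed $V$ as a closed submanifold of some $\R^p$, with open tubular neighborhood $T$ and Thom class $\theta$. The map $\int_V$ is the composition of the Thom isomorphism $x\mapsto x\theta$ with the extension by zero $H^*_c(T,\Z/2)\to H^*_c(\R^p,\Z/2)=\Z/2$. The operation $\Sq$ commutes with extension by zero and is the identity on the last group. It remains to note that $\Sq(x\theta)=\Sq(x)\,w(V)^{-1}\theta$.
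\end{proof}

\subsection{Poincar\'e duality}

We use duality in two forms. First, $H^{2n-k}(N,\Z/2)$ is the dual of the vector space $H^k_c(N,\Z/2)$. Second, set $A^k=H^k_c(N,\Z(n-j))$. There is an exact sequence
\begin{equation}
\label{duality}
0\to\Ext(A^{k+1},\Lambda)\to H^{2n-k}(N,\Lambda\otimes\Z(j))\to\Hom(A^k,\Lambda)\to0,
\end{equation}
natural in the abelian group $\Lambda$, in which the surjection sends $\xi$ to $y\mapsto\int_N\xi y$. This is the universal coefficient sequence attached to the duality isomorphism
\[
R\Gamma(N,\Lambda\otimes\Z(j))[2n]\simeq R\Hom\big(R\Gamma_c(N,\Z(n-j)),\Lambda\big),
\]
which holds whether or not $N$ is compact \cite[\S3.1 and \S3.3]{KS}.

Call a class $y\in H^k_c(N,\Z(n-j))$ \emph{numerically trivial} if $\int_N\xi y=0$ in $\Z$ for every $\xi\in H^{2n-k}(N,\Z(j))$. Torsion classes are numerically trivial. So is the product of a numerically trivial class with any integral class.

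\begin{prop}
\label{criterion}
Let $\xi\in H^{2n-k}(N,\Z/2)$. If $\int_N\xi\oy=0$ for every numerically trivial $y\in H^k_c(N,\Z(n-j))$, then $\beta_j(\xi)=0$.
\end{prop}

\begin{proof}
Let $B$ be the quotient of $A^k$ by the subgroup of numerically trivial classes. It is countable, since $N$ has a countable triangulation, and by construction it embeds in a product of copies of $\Z$. By the Baer--Specker theorem \cite[Theorem~19.2]{Fuchs}, any group with these two properties is free. The homomorphism $B\to\Z/2$ defined by $\xi$ therefore lifts to $\Z$. By \eqref{duality}, such a lift is induced by a class $\eta\in H^{2n-k}(N,\Z(j))$, and $\xi-\bar\eta$ lies in $\Ext(A^{k+1},\Z/2)$. As $\Ext(A^{k+1},\Z)\to\Ext(A^{k+1},\Z/2)$ is onto, $\xi$ lifts to $H^{2n-k}(N,\Z(j))$.
\end{proof}

\section{Relations between tautological classes}
\label{secrelations}

\subsection{The right action of the Steenrod algebra}
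\label{parright}

The right action of $\cA$ on $H^*(N,\Z/2)$ is defined by $\big((x)a\big)\theta=\chi(a)(x\theta)$, where $\theta$ is the Thom class of the stable normal bundle of $N$ and $\chi$ is the antipode of $\cA$ (see \cite[\S6]{BP}). Since $\chi(\Sq)=\Sq^{-1}$ and $\Sq(\theta)=w^{-1}\theta$, one has $(x)\Sq=\Sq^{-1}(wx)$. For $z\in H^*_c(N,\Z/2)$, Lemma~\ref{wu} applied to $(x)\Sq\cdot z$ thus gives $\int_N(x)\Sq\cdot z=\int_Nx\cdot\Sq(z)$. Taking $x$ and $z$ homogeneous, we obtain the same equality for each $\Sq^l$. As these generate $\cA$,
\begin{equation}
\label{adjoint}
\int_N(x)a\cdot z=\int_Nx\cdot a(z)\qquad\text{for all }a\in\cA.
\end{equation}

\subsection{Mod 2 and integral relations}
\label{parrelations}

\begin{proof}[Proof of Theorem \ref{relations}]
By duality, (i) and (ii) may be checked by pairing with an arbitrary $z\in H^k_c(N,\Z/2)$. Assertion (i) follows from \eqref{adjoint}, as $\Sq^l(z)=0$ for $l>k$.

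For (ii), represent $z$ by a map $N\to K(\Z/2,k)$ sending the complement of a compact set to the base point. Torsion integral classes of $K(\Z/2,k)$ vanish at the base point, so they pull back to classes with compact support. Hence $a(z)=\oy$ for a torsion class $y\in H^{k+l}_c(N,\Z)$. By \eqref{adjoint}, $\int_N(\ox)a\cdot z$ is the reduction of the integer $\int_Nxy$, which is zero.

For (iii), set $a=\Sq^{2^lk}\cdots\Sq^{2k}\Sq^k$, and let $y\in H^k_c(N,\Z(n-j))$ be numerically trivial. As $a(\oy)=\oy^{\,2^{l+1}}$, formula \eqref{adjoint} shows that $\int_N(\ox)a\cdot\oy$ is the reduction of $\int_Nxy^{2^{l+1}}=0$. Proposition~\ref{criterion} now applies.
\end{proof}

\section{Vanishing of powers of \texorpdfstring{$\omega$}{omega}}
\label{secvanishing}

\subsection{Pushing forward to projective space}

Set $P=\P^{2n}(\R)$ and
\[
R=H^*(P,\Z/2)=(\Z/2)[t]/(t^{2n+1}).
\]
Recall that $\Sq(t)=t(1+t)$ and $w(P)=(1+t)^{2n+1}$. Define an additive, degree-preserving map $\lambda\colon H^*_c(N,\Z/2)\to R$ by
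\[
\lambda(x)=\Big(\int_N\oo^{2n-q}x\Big)\,t^q\qquad\text{for }x\in H^q_c(N,\Z/2),\ 0\leq q\leq2n.
\]
It satisfies $\lambda(\oo x)=t\lambda(x)$ and $\int_P\lambda(x)=\int_Nx$. (It is the push-forward along a map $N\to P$ classifying the double cover $M\to N$.)

\begin{lem}
For every $x\in H^q_c(N,\Z/2)$, the following identity holds in $R$:
\begin{equation}
\label{key}
\sum_{i\geq0}(1+t)^{-i}\,\lambda\big(s_i\,\Sq(x)\big)=(1+t)^{q-n-1}\lambda(x).
\end{equation}
\end{lem}

\begin{proof}
For $e\geq0$, Lemma \ref{wu}, applied on $N$ and then on $P$, shows that
\begin{align*}
\int_P\Sq(t^e)\,\lambda\big(w^{-1}\Sq(x)\big)&=\int_Nw^{-1}\Sq(\oo^ex)=\int_N\oo^ex\\
&=\int_Pt^e\lambda(x)=\int_P\Sq(t^e)\,w(P)^{-1}\Sq(\lambda(x)).
\end{align*}
The $\Sq(t^e)=t^e(1+t)^e$ span $R$. By duality on $P$, we deduce that
\[
\lambda\big(w^{-1}\Sq(x)\big)=w(P)^{-1}\Sq(\lambda(x))=(1+t)^{q-2n-1}\lambda(x).
\]
Now substitute \eqref{segre} and multiply by $(1+t)^n$.
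\end{proof}

\subsection{A lemma on numerically trivial classes}
\label{parmonomials}

The next lemma says that $\lambda$ kills the numerically trivial classes on which $\Sq$ acts as it does on a Chern class.

\begin{lem}
\label{monomials}
Let $r\geq1$, and let $u\in H^{2r}_c(N,\Z(r))$ be a numerically trivial class such that $\Sq(\ou)=(1+\oo)^r\ou+\ou^2$. Then $\lambda(p\,\ou)=0$ for every polynomial $p$ in $\oc_1,\dots,\oc_n$.
\end{lem}

\begin{proof}
By a \emph{monomial}, we mean a product $u^bc_1^{b_1}\cdots c_n^{b_n}$ with $b\geq1$. A monomial of cohomological degree $2d$ is a numerically trivial element of $H^{2d}_c(N,\Z(d))$. Suppose that $\lambda(\ox)\neq0$ for some monomial $x$, and choose $x$ of maximal degree $2d$. Then $\lambda(\ox)=t^{2d}$. Moreover $d<n$, because a monomial of degree $2n$ has integral zero.

By Lemma \ref{chern} (ii), the hypothesis on $u$ and the Cartan formula, $\Sq(\ox)-(1+\oo)^d\ox$ is a $(\Z/2)[\oo]$-linear combination of reductions of monomials of degree $>2d$. So is $s_i\,\Sq(\ox)$ for every $i\geq1$. All these classes are killed by $\lambda$, by the maximality of $d$. Hence \eqref{key} reduces to $(1+t)^dt^{2d}=(1+t)^{2d-n-1}t^{2d}$, that is,
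\[
t^{2d}\big((1+t)^{n+1-d}-1\big)=0\quad\text{in }R.
\]
The left-hand side is a monic polynomial of degree $n+1+d\leq2n$. This is a contradiction.
\end{proof}

\subsection{The vanishing theorem}
\label{parvanishing}

\begin{thm}
\label{vanishing}
If $n+1$ is not a power of $2$, then $\omega^{2n-1}=0$ in $H^{2n-1}(N,\Z(1))$.
\end{thm}

\begin{proof}
Note that $n\geq2$, and that $\omega^{2n-1}=\beta_1(\oo^{2n-2})$ by \eqref{bockstein}. By Proposition~\ref{criterion}, it suffices to prove that $\lambda(\oy)=0$ for every numerically trivial $y\in H^2_c(N,\Z(n-1))$. By \eqref{bockstein} again, $\Sq^1(\oy)=(n-1)\,\oo\oy$.

\begin{Case}
$n$ is even.
\end{Case}

Then $\Sq(\oy)=(1+\oo)\oy+\oy^2$. Lemma \ref{monomials}, with $u=y$ and $r=1$, gives $\lambda(\oy)=0$.

\begin{Case}
$n$ is odd.
\end{Case}

Then $y\in H^2_c(N,\Z)$ and $\Sq(\oy)=\oy+\oy^2$. The class $u=y(y+\omega^2)\in H^4_c(N,\Z(2))$ is numerically trivial, and
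\[
\Sq(\oy)=(1+\oo)^2\oy+\ou,\qquad
\Sq(\ou)=\ou(1+\oy)(1+\oy+\oo^2)=(1+\oo)^2\ou+\ou^2.
\]
By the second formula and Lemma \ref{monomials}, $\lambda(s_i\ou)=0$ for all $i$. By the first, it follows that $\lambda(s_i\,\Sq(\oy))=(1+t)^2\lambda(s_i\oy)$.

Suppose that $\lambda(\oy)\neq0$, so that $\lambda(\oy)=t^2$, and write $\lambda(s_i\oy)=\varepsilon_it^{2i+2}$ with $\varepsilon_i\in\Z/2$. Applying \eqref{key} to $\oy$ and dividing by $t^2(1+t)^2$ yields
\[
\sum_{i\geq0}\varepsilon_i\Big(\frac{t^2}{1+t}\Big)^i=(1+t)^{-n-1}\quad\text{in }(\Z/2)[t]/(t^{2n-1}).
\]
The automorphism $t\mapsto t/(1+t)$ of this ring sends $1+t$ to $(1+t)^{-1}$ and fixes $t^2/(1+t)$. It fixes the left-hand side, hence the right-hand side. Therefore
\[
(1+t)^{2n+2}\equiv1\pmod{t^{2n-1}}.
\]
Let $2^e$ be the largest power of $2$ dividing $2n+2$. The coefficient of $t^{2^e}$ in $(1+t)^{2n+2}$ is odd, so $2^e\geq2n-1$. But $2n+2$ is not a power of $2$, so $2^e\leq(2n+2)/3<2n-1$. This contradiction completes the proof.
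\end{proof}

\begin{rmks}
(i) For $n=2$ and $M$ compact, Case 1 amounts to the direct proof of $\omega^3=0$ given in \cite[Remarks 4.15 (iii)]{BW}. The choice of a monomial of maximal degree is what lets that argument run in all even dimensions.

(ii) The theorem applies to $M=X(\C)\setminus X(\R)$ for every smooth variety $X$ of dimension~$n$ over $\R$, which recovers \cite[Corollary 4.12]{BW}.
\end{rmks}

\section{The level of real function fields}
\label{seclevel}

Let $X$ be an irreducible smooth variety of dimension $n\geq1$ over $\R$ with $X(\R)=\varnothing$, and take $M=X(\C)$. We need the following consequence of the Milnor conjecture \cite{Voevodsky}, for which see \cite[Proposition~3.3]{Benoist}: if $\omega^n$ vanishes on $U(\C)/G$ for a dense Zariski open subset $U\subset X$, then $-1$ is a sum of $2^{n-1}$ squares in $\R(X)$. The argument below is that of \cite[Proposition 4.18 and Theorem~7.7]{BW}, with a shorter first step.

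\begin{thm}
\label{level}
Assume that $n$ is even, and that each class in $H^n(X(\C),\Z)$ vanishes on some dense Zariski open subset. Then $-1$ is a sum of $2^{n-1}$ squares in $\R(X)$.
\end{thm}

\begin{proof}
In the subring of $H^*(N,\Z/2)$ generated by $\oo$ and the $\oc_i$, let $I$ be the homogeneous ideal generated by $\oc_1,\dots,\oc_n$. We first show that $(1)\Sq^n-\oo^n\in I$. By Lemma~\ref{chern}~(ii), the finite set $I$ is stable under $\Sq$, hence under $\Sq^{-1}$. Let $g\in(\Z/2)[[t]]$ be the series such that $g(t+t^2)=(1+t)^n$. By Lemma~\ref{chern}~(i), the class $(1)\Sq=\Sq^{-1}(w)$ is congruent to $g(\oo)$ modulo~$I$. By Lemma~\ref{wu}, the coefficient of $t^n$ in $g$ is
\[
\int_{\P^n(\R)}g=\int_{\P^n(\R)}(1+t)^{-n-1}(1+t)^n=1,
\]
which proves the claim.

As $n$ is even, Theorem \ref{relations} (iii) applies with $x=1$, $k=n$ and $l=0$, and gives $\beta_1((1)\Sq^n)=0$. By \eqref{bockstein} and the claim, this reads $\omega(\omega^n+\gamma)=0$, where $\gamma\in H^n(N,\Z)$ is a sum of multiples of $c_1,\dots,c_n$. The sequence $0\to\Z(1)\to\Z[G]\to\Z\to0$ induces an exact sequence
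\[
H^n(X(\C),\Z)\to H^n(N,\Z)\xrightarrow{\ \omega\ }H^{n+1}(N,\Z(1)),
\]
so $\omega^n+\gamma$ is the image of some $\delta\in H^n(X(\C),\Z)$. Choose a dense Zariski open subset $U\subset X$ such that $\delta$ vanishes on $U(\C)$ and the tangent bundle of $U$ is trivial. Both $\omega^n+\gamma$ and $\gamma$ vanish on $U(\C)/G$, hence so does $\omega^n$.
\end{proof}

\begin{cor}
\label{corlevel}
Assume that $X$ is proper. Then $-1$ is a sum of $2^{n-1}$ squares in $\R(X)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $n=2$ and $H^2(X,\mathcal O_X)=0$;
\item $n$ is even and $X_\C$ is uniruled.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), the group $H^2(X(\C),\Z)$ consists of divisor classes, by the Lefschetz $(1,1)$ theorem. In case (ii), we may replace $X$ with a smooth projective birational model. The Chow group of zero-cycles of $X_\C$ is then supported on an ample divisor, which implies that the unramified cohomology group $H^n_{\mathrm{nr}}(X_\C,\Z)$ vanishes \cite[Proposition~3.3~(i)]{CTV}. In both cases, Theorem~\ref{level} applies.
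\end{proof}

\begin{thebibliography}{CTV12}

\bibitem[AH61]{AH}
M.~F. Atiyah and F.~Hirzebruch, \emph{Cohomologie-Operationen und charakteristische Klassen}, Math. Z. \textbf{77} (1961), 149--187.

\bibitem[Ben17]{Benoist}
O.~Benoist, \emph{On Hilbert's 17th problem in low degree}, Algebra Number Theory \textbf{11} (2017), 929--959.

\bibitem[BP64]{BP}
E.~H. Brown, Jr. and F.~P. Peterson, \emph{Relations among characteristic classes.~I}, Topology \textbf{3} (1964), suppl.~1, 39--52.

\bibitem[BW24]{BW}
O.~Benoist and O.~Wittenberg, \emph{The Wu relations in real algebraic geometry}, arXiv:2405.11603. Numbering refers to the revision of April 2026.

\bibitem[CSZ26]{CSZ}
S.~Carmeli, M.~Shusterman and S.~Zehavi, \emph{Arithmetic Wu formulas and the generalized Hecke theorem}, arXiv:2606.06008.

\bibitem[CTV12]{CTV}
J.-L. Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012), 735--801.

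\bibitem[Fuc70]{Fuchs}
L.~Fuchs, \emph{Infinite abelian groups. Vol.~I}, Academic Press, 1970.

\bibitem[Kah87]{Kahn}
B.~Kahn, \emph{Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel R\'eel}, Comm. Algebra \textbf{15} (1987), 695--711.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem[Mas60]{Massey}
W.~S. Massey, \emph{On the Stiefel--Whitney classes of a manifold}, Amer. J. Math. \textbf{82} (1960), 92--102.

\bibitem[TV]{TV}
P.~Teichner and E.~Vogt, \emph{All $4$-manifolds have $\mathrm{spin}^c$ structures}, unpublished note, \url{https://math.berkeley.edu/~teichner/Papers/spin.pdf}.

\bibitem[Voe03]{Voevodsky}
V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\bibitem[Wu50]{Wu}
W.-T. Wu, \emph{Classes caract\'eristiques et $i$-carr\'es d'une vari\'et\'e}, C. R. Acad. Sci. Paris \textbf{230} (1950), 508--511.

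\end{thebibliography}

\end{document}
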